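\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Specialisation of the Galois groups of Anderson motives}
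\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in any family of Anderson $A$-motives over an infinite finitely generated field, the motivic Galois group of the generic fibre is attained at a Zariski dense set of closed points of bounded degree. No purity, semisimplicity or uniformisability is assumed. This is the function field counterpart of the specialisation theorems of Serre, Noot and Andr\'e. The Frattini argument used in characteristic $0$ fails here. We replace it by showing that, for a compact linear group in characteristic $p$, Zariski density of subgroups can be guaranteed by a condition in one finite quotient, up to an obstruction coming from additive characters. For $A$-motives this obstruction can exclude every rational point, but it can always be avoided at points of larger degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

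Let $F$ be a global function field of characteristic $p$ with constant field $\bF_q$, and let $A\subset F$ be the ring of functions regular away from one place. For an $A$-algebra $R$, put $A_R=A\otimes_{\bF_q}R$, let $\sigma$ be the endomorphism $a\otimes r\mapsto a\otimes r^q$, and let $\fj$ be the kernel of $A_R\to R$. An \emph{$A$-motive} over $R$ is a finite projective $A_R$-module $M$ with an isomorphism $\tau\colon\sigma^*M\to M$ defined away from $V(\fj)$ (\cite{And}, see also \cite{HJ}).

Fix a finitely generated field $k$ with a homomorphism $\gamma\colon A\to k$, a smooth connected affine $k$-scheme $S$ with function field $K$, and an $A$-motive $M$ over $\cO(S)$. For a maximal ideal $\fp\neq\Ker\gamma$, the rational Tate module of $M$ is a continuous representation
\[
\rho\colon\pi_1(S)\longrightarrow \GL(V_\fp M)
\]
over the local field $F_\fp$. Let $G$ be the Zariski closure of its image. For a point $s\in S$, not necessarily closed, let $G_s\subset G$ be the Zariski closure of the image of the absolute Galois group $\Gal_{k(s)}$; it is defined up to conjugacy. By a theorem of Stalder \cite{Sta}, $G$ and $G_s$ are the \emph{motivic Galois groups} of $M_K$ and $M_s$, that is, their Tannaka groups for the fibre functor $V_\fp$.

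The specialisation problem asks for closed points with $G_s=G$. In characteristic $0$, results of this kind go back to N\'eron. They were obtained for $\ell$-adic representations by Serre \cite[\S10.6]{Ser}, for abelian varieties by Noot \cite{Noo}, and for pure motives by Andr\'e \cite[\S5]{Andre}. Differential Galois groups are treated in \cite{FW}. For $A$-motives, the closest result that we know is due to Pink \cite[\S1]{Pin97}: a Drinfeld module of generic characteristic without complex multiplication has a specialisation to a global field without complex multiplication. To our knowledge the general case was open, although we have not seen it stated as a conjecture.

Given a finite \'etale cover $S'\to S$, call $s$ \emph{inert} if exactly one point $s'\in S'$ lies above it. For a linear algebraic group $G$, write $G^\flat$ for the subgroup generated by all tori over an algebraic closure. It is closed, connected and normal, and $G^\circ/G^\flat$ is unipotent.

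\begin{thm}\label{main}
After replacing $S$ by a dense affine open subset, there exist a connected finite \'etale Galois cover $S'\to S$ and a finite-dimensional $k$-subspace $\Lambda\subset\cO(S')$ with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $s$ is inert, then $G_s$ contains $G^\flat$ and meets every connected component of $G$.
\item If $s$ is inert, and if $G^\circ$ is reductive or $\Ker\gamma\ne0$, then $G_s=G$.
\item If $s$ is inert, $k(s)/k$ is separable and no nonzero element of $\Lambda$ vanishes at $s'$, then $G_s=G$.
\item If $k$ is infinite, the hypotheses of {\rm(c)} hold on a Zariski dense set of closed points of bounded degree.
\end{enumerate}
\end{thm}

(When $k$ is infinite and $S$ is open in an affine space, the inert rational points form a Hilbert set. In general, rational points do not suffice: for every $d$ there is a family over the affine line with $G_s\neq G$ at all points of degree $\le d$. See Remark \ref{rmk}.)

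Serre's argument uses the fact that a compact $\ell$-adic Lie group has an open Frattini subgroup. Over $F_\fp$ this is already false for $A_\fp^\times$, the group attached to the Carlitz module. Our main tool is the following substitute.

\begin{thm}\label{group}
Let $\Omega$ be an algebraically closed complete non-archimedean field of characteristic $p$, and let $\Gamma\subset\GL_n(\Omega)$ be a compact subgroup with Zariski closure $G$.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is an open normal subgroup $N\subset\Gamma$ such that, for every closed subgroup $H$ with $HN=\Gamma$, the Zariski closure of $H$ contains $G^\flat$ and meets every component of $G$.
\item One can choose $N$ so that all these $H$ are Zariski dense in $G$ if and only if $G^\circ=G^\flat$.
\end{enumerate}
\end{thm}

For a simple group, the idea of testing density on finitely many representations is familiar from \cite{LP} and \cite[\S11]{GT}; the structure of compact Zariski dense subgroups of semisimple groups is described in \cite{Pin98}. Theorem \ref{group} must also deal with subgroups of unbounded degree, such as subtori and graphs of powers of Frobenius, and with the unipotent radical. The remaining quotient $G^\circ/G^\flat$ is beyond the reach of Hilbert's irreducibility theorem. For an $A$-motive we control it by the poles of $\tau$ along $V(\fj)$, the datum which underlies Pink's Hodge structures \cite{HJ}.

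The first application is a reduction to global fields.

\begin{cor}\label{cor}
Let $M$ be an $A$-motive over an infinite finitely generated field $K$. Then $M$ has a specialisation $M_s$ over a global field with the same motivic Galois group, and $\End(M)\otimes_AF\simeq\End(M_s)\otimes_AF$. If $M$ is semisimple or simple up to isogeny, so is $M_s$.
\end{cor}

The second concerns transcendence. Suppose that $A=\bF_q[t]$, that $k$ is finite over $F$, and that $s$ is a closed point at which $M_s$ comes from a uniformisable abelian $t$-module. Papanikolas's theorem \cite{Pap} identifies the transcendence degree of its periods and quasi-periods with the dimension of its motivic Galois group. Theorem \ref{main} therefore gives algebraic conditions on $s$ under which this transcendence degree takes its largest possible value, $\dim G$.

\section{Auxiliary results}

Algebraic groups and their subgroups are reduced. Unless stated otherwise, they are taken over an algebraically closed field. The Zariski closure of a set of rational points commutes with extension of the ground field, so we extend scalars freely.

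\begin{lem}\label{dist}
Let $G$ be a connected linear algebraic group. There is a finite-dimensional representation $D$ of $G$ with the following property. If a closed subgroup $L\subset G$ contains a maximal torus of $G$, and every $L$-stable subspace of $D$ is $G$-stable, then $L\supset G^\flat$.
\end{lem}

\begin{proof}
Let $\Dist(G)=\bigcup_r\Dist_r(G)$ be the algebra of distributions at the identity, filtered by order. If a group is generated by closed connected subgroups, its distribution algebra is generated by theirs \cite[I.7.19]{Jan}. Since $\Lie G^\flat$ is finite-dimensional, there is thus an $r$ such that $\Lie G^\flat$ lies in the subalgebra generated by the spaces $\Dist_r(T')$, where $T'$ runs through the maximal tori of $G$. Take $D=\Dist_r(G)$, with the conjugation action.

Let $L$ be as in the statement, and let $T\subset L$ be a maximal torus of $G$. The subspace $\Dist_r(L)$ is $L$-stable, hence $G$-stable. It contains $\Dist_r(T)$, and hence all the $\Dist_r(T')$. Therefore
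\[
\Lie G^\flat\subset\Dist(L)\cap\Lie G=\Lie L.
\]
As $T$ acts trivially on $G/G^\flat$, all weight spaces of $\Lie G$ for nonzero weights lie in $\Lie L$.

Choose a cocharacter $\lambda$ of $T$ with $Z_G(\lambda)=Z_G(T)$. By \cite[Proposition 2.1.8]{CGP}, the subgroups $U_G(\pm\lambda)$ contracted by $\pm\lambda$ are smooth and connected, their Lie algebras are the positive and negative weight spaces, and $U_G(-\lambda)Z_G(T)U_G(\lambda)$ is open in $G$. Applying this also to $L$ and comparing dimensions gives $U_L(\pm\lambda)=U_G(\pm\lambda)$. So $L$ contains the subgroup generated by $T$ and $U_G(\pm\lambda)$. This subgroup is normalised by $Z_G(T)$ and by $U_G(\pm\lambda)$, hence by $G$. It therefore contains every maximal torus.
\end{proof}

\begin{lem}\label{frattini}
Let $G$ be a connected linear algebraic group, and let $L$ be a closed subgroup containing $G^\flat$.
\begin{enumerate}[label={\rm(\alph*)}]
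\item If $L\neq G$, there is a surjective homomorphism $\psi\colon G\to\Ga$ which is trivial on $L^\circ$.
\item Let $\kappa=(\kappa_1,\dots,\kappa_n)\colon G\to\Ga^n$ be a homomorphism, with $n\geq0$, such that every homomorphism $G\to\Ga$ is algebraically dependent on the $\kappa_i$. If $\kappa(L)=\Ga^n$, then $L=G$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Dividing by $G^\flat$, we may assume that $G$ is unipotent. Let $B\supset L^\circ$ be a maximal proper closed connected subgroup. Since $G$ is connected and nilpotent, the normaliser of $B$ has larger dimension than $B$, so $B$ is normal. The unipotent group $G/B$ has no nontrivial proper closed connected subgroup, so it is $\Ga$.

(b) Otherwise take $\psi$ as in (a). The image of $(\kappa,\psi)$ is connected and strictly contains the image $\Ga^n\times0$ of $L^\circ$. It is thus $\Ga^{n+1}$, against the hypothesis.
\end{proof}

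We also use the following two theorems.

\begin{thm}[Liebeck--Seitz {\cite[Corollary 3]{LS}}]\label{LSthm}
A simple algebraic group over an algebraically closed field has only finitely many conjugacy classes of maximal closed subgroups of positive dimension.
\end{thm}

Every proper closed subgroup $L$ of positive dimension lies in one of these. Indeed, if $L'\supset L$ is a proper closed subgroup of largest dimension, then the normaliser of $(L')^\circ$ is maximal.

Over a field $K$, the $A$-motives up to isogeny form an $F$-linear Tannakian category, with unit $\one=(A_K,\sigma)$. The functors $X\mapsto X\otimes_AF$ and $V_\fp$ are exact on it; see \cite{HJ,Sta}.

\begin{thm}[Taguchi, Tamagawa, Stalder \cite{Tag,Tam,Sta}]\label{tate}
Let $X$ and $Y$ be $A$-motives over a finitely generated field $K$, and let $\fp$ be a maximal ideal different from the kernel of $A\to K$.
\begin{enumerate}[label={\rm(\alph*)}]
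\item The map $\Hom(X,Y)\otimes_AF_\fp\to\Hom_{\Gal_K}(V_\fp X,V_\fp Y)$ is bijective.
\item If $X$ is semisimple up to isogeny, then $V_\fp X$ is a semisimple representation of $\Gal_K$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{group}}

We start with (a). The set $\Gamma_1=\{g\in\Gamma\cap G^\circ:\|g-1\|<1\}$ is an open subgroup of $\Gamma$, with Zariski closure $G^\circ$. If $N\subset\Gamma_1$ is open and normal in $\Gamma$ and $HN=\Gamma$, then $H$ meets every component of $G$ and $(H\cap\Gamma_1)N=\Gamma_1$. We may thus replace $\Gamma$ by $\Gamma_1$.

Now $G$ is connected, and $g^{p^m}\to1$ for every $g\in\Gamma$. Hence the eigenvalues of $g$ in any representation of $G$ lie in
\[
U^1=\{x\in\Omega:|x-1|<1\}.
\]
This is a torsion-free topological $\bZ_p$-module.

We say that a property holds for \emph{large} $H$ if there is an open normal subgroup $N$ such that it holds for all closed subgroups $H$ with $HN=\Gamma$. Finitely many such properties hold simultaneously for large $H$. We write $L$ for the Zariski closure of $H$, and we use three observations.
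\begin{enumerate}[label={\rm(\roman*)}]
\item A given nonempty open subset of $\Gamma$ meets all large $H$, because it contains a coset of an open normal subgroup.
\item Given a representation $W$ of $G$, large $H$ have the same stable subspaces in $W$ as $G$. Indeed, finitely many elements of $\Gamma$ form a basis of the linear span of $G$ in $\End W$. So do all nearby elements, and (i) applies.
\item Countably many proper Zariski closed subsets of $G$ cannot cover $\Gamma$. Indeed, cosets of open subgroups are Zariski dense since $G$ is connected, so Baire's theorem applies.
\end{enumerate}

The maximal reductive quotient of $G$ has an isogeny onto $Z\times G_1\times\dots\times G_e$, where $Z$ is a torus and the $G_i$ are simple of adjoint type. We show that $L$ maps onto this product for large $H$.

\subsection{The torus}\label{torus}
Let $X$ be the character group of $Z$. Evaluation extends to a continuous pairing
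\[
(X\otimes\bZ_p)\times\Gamma\longrightarrow U^1 .
\]
Let $Y$ be the quotient of $X\otimes\bZ_p$ by the left kernel. It is a free $\bZ_p$-module of finite rank, and $X$ injects into $Y$ because $\Gamma$ is Zariski dense.

For each $y\in Y\smallsetminus pY$ there are a neighbourhood of $y$ and a nonempty open subset of $\Gamma$ on whose product the pairing never equals $1$. Since $Y\smallsetminus pY$ is compact, (i) shows that for large $H$ no element of $Y\smallsetminus pY$ is trivial on $H$. As $U^1$ is torsion-free, the same holds for every nonzero element of $Y$. In particular no nontrivial character of $Z$ is trivial on $H$, so $L$ maps onto $Z$.

\subsection{One simple factor}\label{simple}
Let $\Phi$ be an orbit of the Weyl group on the roots of $G_i$. By \cite[\S6]{Ste}, there is a conjugation-invariant regular function $f_\Phi$ on $G_i$ whose restriction to a maximal torus is $\prod_{\alpha\in\Phi}(\alpha-1)$. We regard it as a nonconstant function on $G$. Root values are eigenvalues in the adjoint representation, so $|f_\Phi|<1$ on $\Gamma$.

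By (i), large $H$ contain an element $g$ with $f_\Phi(g)\ne0$. Its image in $G_i$ has an eigenvalue in $U^1\smallsetminus\{1\}$, and so has infinite order. Thus the image $L_i$ of $L$ in $G_i$ has positive dimension.

Choose representatives of the finitely many classes in Theorem \ref{LSthm}. By Chevalley's theorem, each is the stabiliser of a line in some representation of $G_i$. Let $W$ be the direct sum of these representations. If $L_i\neq G_i$, then $L_i$ stabilises a line in $W$ which is not $G_i$-stable. By (ii), we have $L_i=G_i$ for large $H$.

\subsection{Two simple factors}\label{pairs}
Consider two factors, say $G_1$ and $G_2$. Let $B\subsetneq G_1\times G_2$ be a closed subgroup which maps onto both. The groups $G_i(\Omega)$ are simple, so by Goursat's lemma both projections $\pi_i\colon B\to G_i$ are bijective. Thus $B$ is connected and semisimple, and the $\pi_i$ are isogenies.

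Fix a maximal torus $T$ of $B$. By \cite[\S9.6]{Spr}, there are bijections $\alpha\mapsto\alpha_i$ from the roots of $B$ to those of $G_i$, and powers $q_i(\alpha)$ of $p$, such that $\alpha_i\circ\pi_i=\alpha^{q_i(\alpha)}$. These data are equivariant for the Weyl group. So an orbit of roots of $B$ corresponds to orbits $\Phi_1$ and $\Phi_2$, and $q_1,q_2$ are constant on it. As the characteristic is $p$, we obtain
\begin{equation}\label{graph}
f_{\Phi_1}^{\,q_2}=f_{\Phi_2}^{\,q_1}
\end{equation}
on $T$. The conjugates of $T$ are dense in $B$, so \eqref{graph} holds on $B$.

There are only finitely many pairs $(\Phi_1,\Phi_2)$. For each, let $O\subset\Gamma$ be the set where $f_{\Phi_1}f_{\Phi_2}\neq0$ and where \eqref{graph} fails for all powers $q_1,q_2$ of $p$. This set is nonempty by (iii), since $G$ maps onto $G_1\times G_2$.

It is also open. Near a point of $O$, the absolute values $|f_{\Phi_1}|$ and $|f_{\Phi_2}|$ are constants strictly between $0$ and $1$. They allow at most one value of $q_1/q_2$ in \eqref{graph}, and the equation depends only on this ratio. So only one closed condition has to be avoided.

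By (i), large $H$ meet each of these sets $O$. Together with \S\ref{simple}, this shows that $L$ maps onto $G_1\times G_2$.

\subsection{End of proof}
A subgroup of a finite product of perfect groups which maps onto each pair of factors is the whole product; this is the argument of \cite[Lemma 3.3]{Rib}. Hence, for large $H$, the group $L$ maps onto $G_1\times\dots\times G_e$. Its derived group then has image $1\times G_1\times\dots\times G_e$, and \S\ref{torus} shows that $L$ maps onto $Z\times G_1\times\dots\times G_e$. This product has the same rank as $G$, so $L$ contains a maximal torus of $G$. Applying (ii) to the representation $D$ of Lemma \ref{dist} proves (a).

For (b), return to the original $\Gamma$. If $G^\circ=G^\flat$, we use (a). Otherwise Lemma \ref{frattini}(a) gives a surjection $\psi\colon G^\circ\to\Ga$. Given any $N$, let $H$ be the closed subgroup generated by representatives of $\Gamma/N$. Its open subgroup $H\cap G^\circ$ is topologically finitely generated. Since $\Ga(\Omega)$ is abelian of exponent $p$, the group $\psi(H\cap G^\circ)$ is finite. So $H$ is not Zariski dense. \qed

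\section{Proof of Theorem \ref{main}}

Apply Theorem \ref{group} to $\Gamma=\rho(\pi_1(S))$, and let $S'$ be any connected Galois cover dominating the one defined by $\rho^{-1}(N)$. If $s$ is inert, the image $H$ of $\Gal_{k(s)}$ satisfies $HN=\Gamma$. This proves (a). It also proves (b) when $G^\circ$ is reductive, since then $G^\circ=G^\flat$.

For the rest of (b) and for (c), we reduce to $A=\bF_q[t]$. Choose $t\in\fp$ with $\theta=\gamma(t)\neq0$. The ring $A$ is finite free over $\bF_q[t]$ and $t-\theta\in\fj$, so $M$ can be regarded as an $\bF_q[t]$-motive $M_0$. As a representation over $\bF_q((t))$, the space $V_\fp M$ is a direct summand of $V_{(t)}M_0$. A polynomial equation over $F_\fp$ amounts to finitely many polynomial equations over $\bF_q((t))$. Thus the equality $G_s=G$ for $M_0$ implies the same equality for $M$.

We therefore assume that $A=\bF_q[t]$, $\fp=(t)$ and $\theta\neq0$. We write $E=\bF_q((t))$, $V=V_\fp$ and $z=t-\theta$.

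\subsection{Additive characters}
In this subsection $K$ is any finitely generated extension of $k$. Expand $a\in K[t,z^{-1}]$ as a power series in $t$, and choose $b\in K^\sep[[t]]$ with $\sigma b-b=a$. This gives a character
\[
\kappa_a\colon\Gal_K\longrightarrow\bF_q[[t]],\qquad g\longmapsto gb-b .
\]
The map $a\mapsto\kappa_a$ is $A$-linear, and $\kappa_{a^p}=\kappa_a^p$. If $a\in K[t]$, one can take $b\in K^\sep[t]$, so $\kappa_a$ has finite image.

Let $X(a_1,\dots,a_n)$ be the $A$-motive with basis $e_0,\dots,e_n$ and
\[
\tau e_0=e_0,\qquad \tau e_i=e_i+a_ie_0\quad(1\le i\le n).
\]
Its Tate module is the extension of $E^n$ by $E$ given, up to sign, by the $\kappa_{a_i}$.

Call $a_1,\dots,a_n$ \emph{free} if no finite sum $\sum_{i,\,j\ge0}c_{ij}a_i^{p^j}$, with $c_{ij}\in A$ not all zero, lies in $K[t]$.

\begin{lem}\label{free}
The elements $a_1,\dots,a_n$ are free if and only if $(\kappa_{a_1},\dots,\kappa_{a_n})$ has Zariski dense image in $\Ga^n$.
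\end{lem}

\begin{proof}
If they are not free, a nonzero additive polynomial takes only finitely many values on the image, which is therefore not dense.

Conversely, a proper closed subgroup of $\Ga^n$ is killed by a nonzero additive polynomial. So if the image is not dense, there are finitely many members $b_1,\dots,b_m$ of the family $(a_i^{p^j})$ whose characters are linearly dependent over $E$. The invariants in the Tate module of $X=X(b_1,\dots,b_m)$ then have dimension at least $2$. By Theorem \ref{tate}(a), $X$ has a $\tau$-invariant element $\sum_{l=0}^m c_le_l$, with $c_l\in K[t]$ and $(c_1,\dots,c_m)\ne0$. Invariance means that $c_1,\dots,c_m\in A$ and
\[
\sum_{l=1}^m c_lb_l=c_0-\sigma c_0\in K[t].\qedhere
\]
\end{proof}

\begin{lem}\label{span}
Let $M$ be an $A$-motive over $K$ with motivic Galois group $G$. The vector space $\Hom(G,\Ga)$ is spanned by homomorphisms whose restriction to $\Gal_K$ has the form $\kappa_a$.
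\end{lem}

\begin{proof}
This is the space of primitive elements of $\cO(G)$, so its formation commutes with field extension. It thus suffices to treat a nonzero $\psi$ defined over $E$. Let $W$ be the corresponding nonsplit extension of the trivial representation by itself. It is a subquotient of $VM'$, where $M'$ is a direct sum of $\one$ and of tensor products of copies of $M$ and its dual.

Let $\cC$ be the abelian category of subquotients, up to isogeny, of finite direct sums of copies of $M'$. By Gabber's lemma \cite[2.14--2.17]{Del}, it is equivalent to the category of finite modules over a finite-dimensional $F$-algebra. Let $P$ be the projective cover of $\one$ in $\cC$. For a representation $Y$ of $G$ over $E$, put
\[
h(Y)=\dim_E\Hom_G(VP,Y),
\]
and let $\mu(Y)$ be the number of trivial composition factors of $Y$.

By Theorem \ref{tate}(a), for $X\in\cC$ the number $h(VX)$ is the multiplicity of $\one$ in $X$. If $X\not\simeq\one$ is simple, Theorem \ref{tate} shows that $VX$ is semisimple and has no invariants. Consequently $h=\mu$ on every $VX$, and on every composition factor of $VM'$.

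On short exact sequences, $h$ is subadditive and $\mu$ is additive. Hence $h\le\mu$ on all subquotients of $VM'$. If equality holds for such a subquotient $Y$, and $Y'\subset Y$, then
\[
\mu(Y)=h(Y)\le h(Y')+h(Y/Y')\le\mu(Y),
\]
so equality also holds for $Y'$ and $Y/Y'$. It follows that $h(W)=2$, whereas $h=1$ on the invariant line of $W$. As $W$ is nonsplit, some map $VP\to W$ is surjective. Thus $W^\vee$ embeds in $VQ$, where $Q=P^\vee$.

Let $Q_1$ be the largest subobject of $Q$ which is a sum of copies of $\one$, and let $Q_2/Q_1$ be the largest such subobject of $Q/Q_1$. By Theorem \ref{tate}(a), their Tate modules are the invariants of $VQ$ and of $V(Q/Q_1)$. Hence $W^\vee\subset VQ_2$. So $\psi$ is a linear combination of the characters of the extensions of $\one$ by $\one$ obtained from $Q_2$ by pull-back and push-out.

After tensoring with $F$, such an extension has a basis over $F\otimes_{\bF_q}K$ with $\tau e_0=e_0$ and $\tau e_1=e_1+ae_0$, where $a\in(F\otimes_{\bF_q}K)[z^{-1}]$. Multiplying $a$ by a nonzero element of $A$ puts it in $K[t,z^{-1}]$.
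\end{proof}

\subsection{Specialising free families}
Freeness involves infinitely many powers of Frobenius. The next lemma shows that a finite-dimensional condition is enough to preserve it.

\begin{lem}\label{poles}
Assume that $\theta$ is transcendental over $\bF_q$. Let $R$ be a smooth integral $k$-algebra, and let $a_1,\dots,a_n\in R[t,z^{-1}]$ be free over the fraction field of $R$. There is a finite-dimensional $k$-subspace $\Lambda\subset R$ such that $a_1(s),\dots,a_n(s)$ are free for every $s\in\Spec R$ with $k(s)/k$ separable and $\Lambda\to k(s)$ injective.
\end{lem}

\begin{proof}
Put $k_0=\bF_q(\theta)$. Since $k$ is finitely generated, there is a largest $e\geq0$ with $\theta\in k^{p^e}$. If $k'/k$ is separable, then $\theta$ is not a $p$-th power in $(k')^{p^e}$. This field is therefore linearly disjoint from $k_0^{1/p}$ over $k_0$, which gives the following property.
\begin{enumerate}[label={$(*)$}]
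\item If elements of $(k')^{p^e}$ are linearly independent over $k_0$, so are their $p$-th powers.
\end{enumerate}
By Lemma \ref{free}, replacing each $a_i$ by $a_i^{p^e}$ does not affect freeness, before or after specialisation. So we may assume that $a_i\in R_0[z,z^{-1}]$, where $R_0=R^{p^e}$ is a $k_0$-algebra.

Embed $F$ in $k_0[[z]]$ by $t\mapsto\theta+z$. Taking the constant term gives an isomorphism $F\simeq k_0$. Let
\[
\Pi\subset R_0((z))/R_0[[z]]
\]
be the $F$-span of the classes of the $a_i^{p^j}$. By freeness, these classes form a basis of $\Pi$. The space $\Pi$ is stable under the $p$-th power map.

For $m\ge1$, let $\Lambda_m\subset R_0$ be the set of coefficients of $z^{-m}$ in those elements of $\Pi$ whose pole has order at most $m$. It is a $k_0$-vector space, and the $p$-th power map sends it into $\Lambda_{pm}$. By $(*)$,
\begin{equation}\label{monotone}
\dim\Lambda_m\le\dim\Lambda_{pm}.
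\end{equation}

We claim that, if $m_1,\dots,m_l$ have distinct classes modulo multiplication by $p^{\bZ}$, then
\begin{equation}\label{bounded}
\dim\Lambda_{m_1}+\dots+\dim\Lambda_{m_l}\le n .
\end{equation}
Choose a finite independent family in each $\Lambda_{m_i}$. Realise all their members as leading coefficients of elements $x_1,\dots,x_r\in\Pi$ with the corresponding pole orders. The elements $x_\nu^{p^j}$, for $j\geq0$, are linearly independent over $F$. Indeed, in a nontrivial combination the terms of highest pole order come from a single $m_i$ and a single $j$, and by $(*)$ their leading coefficients cannot cancel.

Choose $J$ such that all $x_\nu$ lie in the span of the $a_i^{p^j}$ with $j\le J$. Counting the $x_\nu^{p^j}$ with $j\le u$ gives $r(u+1)\le n(J+u+1)$ for all $u$. Hence $r\le n$, which proves \eqref{bounded}.

By \eqref{monotone} and \eqref{bounded}, there is a finite set $\Sigma$ of positive integers with two properties. First, each nonzero $\Lambda_{m'}$ has $m'=mp^j$ for some $m\in\Sigma$ and $j\in\bZ$. Second, $\dim\Lambda_{mp^j}=\dim\Lambda_m$ for $m\in\Sigma$ and $j\ge0$. Let $\Lambda$ be the $k$-span of the $\Lambda_m$ with $m\in\Sigma$.

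Let $s$ be as in the statement, and let $m\in\Sigma$. Evaluation at $s$ is injective on $\Lambda_m$. For $j>0$, the $p^j$-th powers of a basis of $\Lambda_m$ form a basis of $\Lambda_{mp^j}$, so evaluation is injective on this space by $(*)$ for $k(s)$. For $j<0$, it is injective on $\Lambda_{mp^j}$ because a power of Frobenius embeds this space in $\Lambda_m$. Thus the leading coefficient of a nonzero element of $\Pi$ never vanishes at $s$. Hence the $a_i(s)$ are free.
\end{proof}

\subsection{The equality $G_s=G$}
Let $S_1\to S$ be the connected Galois cover defined by $\pi_1(S)\to G/G^\circ$, and let $K_1$ be its function field. The motivic Galois group of $M_{K_1}$ is $G^\circ$. Among the homomorphisms $G^\circ\to\Ga$ provided by Lemma \ref{span}, choose a maximal algebraically independent family
\[
\kappa=(\kappa_{a_1},\dots,\kappa_{a_n}),\qquad a_i\in K_1[t,z^{-1}].
\]
Every homomorphism $G^\circ\to\Ga$ is algebraically dependent on this family, and the $a_i$ are free by Lemma \ref{free}.

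If $\Ker\gamma\ne0$, then $z$ divides a nonzero element of $A$. Every element of $K_1[t,z^{-1}]$ then has a nonzero $A$-multiple in $K_1[t]$, so $n=0$. Lemma \ref{frattini}(b) gives $G^\circ=G^\flat$, and (a) completes the proof of (b). In this case (c) holds with $\Lambda=0$.

If $\Ker\gamma=0$, shrink $S$ so that $a_i\in\cO(S_1)[t,z^{-1}]$. Take $S'$ to dominate $S_1$, and let $\Lambda\subset\cO(S_1)\subset\cO(S')$ be given by Lemma \ref{poles}. Let $s$ satisfy the hypotheses of (c), and let $s_1\in S_1$ be the point above it. The Zariski closure $L\subset G^\circ$ of the image of $\Gal_{k(s_1)}$ has finite index in $G_s$, so it contains $G^\flat$ by (a).

The Artin--Schreier equations defining $\kappa_{a_i}$ are \'etale over $S_1$, and this character restricts to $\kappa_{a_i(s_1)}$ on $\Gal_{k(s_1)}$. By Lemmas \ref{poles} and \ref{free}, $\kappa(L)=\Ga^n$. Lemma \ref{frattini}(b) now gives $L=G^\circ$. Since $G_s$ meets every component of $G$, this proves (c).

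\subsection{End of proof}
We prove (d). Shrinking $S$, choose a finite \'etale map from $S$ onto an affine open subset $U\subset\bA^r_k$. The norm $\cO(S')\to\cO(U)$ is a polynomial map, so the norms of the elements of $\Lambda$ span a finite-dimensional $k$-space $\Lambda_0$. If a nonzero element of $\Lambda$ vanishes at a point of $S'$, its norm is a nonzero element of $\Lambda_0$ which vanishes at the image of that point. It is therefore enough to find a dense set of separable closed points $y\in U$, of bounded degree, which are inert in $S'$ and for which $\Lambda_0\to k(y)$ is injective.

An infinite finitely generated field is Hilbertian \cite[Theorem 13.4.2]{FJ}. Choose a prime $d$ larger than $\dim\Lambda_0$ and than the degree over $k$ of the field of constants of $S'$. Choose a separable extension $k'/k$ of degree $d$. Then $S'_{k'}$ is connected.

The Weil restriction $W=\Res_{k'/k}U_{k'}$ is open in $\bA^{rd}_k$, and the tautological map $W_{k'}\to U_{k'}$ is the restriction of a linear projection. Hence
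\[
Y=W_{k'}\times_US'
\]
is irreducible, and it is finite \'etale over $W$. By Hilbert's theorem, the points $w\in W(k)=U(k')$ with connected fibre $Y_w$ are Zariski dense in $W$. The closed point of $U$ underlying such a $w$ is inert in $S'$.

Injectivity of the evaluation map $\Lambda_0\to k'$ is an open condition on $w$. This open set is nonempty: over $k^\sep$ we have $W\simeq U^d$, and evaluation at $d$ general points is injective on a space of functions of dimension at most $d$. This proves (d). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Here $A$ is again arbitrary. If $A\to K$ is injective, let $k$ be the algebraic closure of $F$ in $K$. Otherwise, let $k$ be the algebraic closure in $K$ of $\bF_q(x)$, for a transcendental $x\in K$. In both cases $k$ is a global field containing the image of $A$. The extension $k^{1/p}/k$ has degree $p$ and is not contained in $K$, so $K/k$ is separable. Thus $M$ spreads out over a smooth $k$-scheme $S$, and Theorem \ref{main} gives a closed point with $G_s=G$.

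Since $\Gal_K$ maps onto $\pi_1(S)$, an endomorphism of $M_K$ extends over $S$ modulo every power of $\fp$. It then extends over $S$, because $A\otimes_{\bF_q}(K/\cO(S))$ is $\fp$-adically separated. By Theorem \ref{tate}(a), the resulting map $\End(M_K)\to\End(M_s)$ becomes bijective over $F_\fp$, and hence over $F$.

If $M_K$ is semisimple, then $V_\fp M$ is semisimple under $G=G_s$, by Theorem \ref{tate}(b). For a subobject $X\subset M_s$, the map $\Hom(M_s,X)\to\End(X)$ is then surjective over $F_\fp$, hence over $F$. So $M_s$ is semisimple. Finally, a semisimple object is simple exactly when its endomorphism algebra is a division algebra.
\end{proof}

\subsection{Remark}\label{rmk}
The condition involving $\Lambda$ cannot be omitted. Take $A=\bF_q[t]$, $k=\bF_q(\theta)$ with $\theta$ transcendental, $S=\Spec k[x]$ and
\[
M=X\Bigl(\frac1z,\frac xz,\dots,\frac{x^d}z\Bigr).
\]
The elements $x^i/z$ are free, as one sees from the pole of highest order. So $G=\Ga^{d+1}$. If $s$ is a closed point of degree at most $d$, there is a relation $\sum c_i(\theta)x(s)^i=0$ with $c_i\in A$ not all zero. Then $\sum c_i(t)x(s)^i/z$ is a polynomial in $t$, and Lemma \ref{free} gives $\dim G_s\le d$. Thus the motivic Galois group drops at every point of degree at most $d$.

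The existence of closed points with $G_s=G$ also depends on the motivic origin of $\rho$. Enumerate the closed points of the same $S$. Choose $f_m\in k[x]$ vanishing at the first $m$ of them, with pairwise distinct degrees prime to $p$. The characters $\chi_m$ of the covers $y^p-y=f_m$ are linearly independent over $\bF_p$. Hence
\[
\sum_{m\ge1}\chi_mt^m\colon\pi_1(S)\longrightarrow\bF_p[[t]]
\]
is a continuous character with Zariski dense image in $\Ga$, whose restriction to every closed point has finite image.

\end{document}
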